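\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\proof{\noindent{\it Proof: }}
\def\fin{\nolinebreak\hfill$\Box$\medskip}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\BG{\mathbb{B}^{\rm Gor}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\MM{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\PG{\mathcal{P}}
\def\Mb{\overline{\mathcal{M}}}
\def\Mh{\widehat{\mathcal{M}}}
\def\Mt{\widetilde{\mathcal{M}}}
\def\Hb{\overline{\mathcal{H}}}
\def\tM{\widetilde{M}}
\def\La{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
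\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Nm}{Nm}

\title{Pfaffian bundles on cubic surfaces and limits of inscribed pentahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han proved that the moduli space of pfaffian bundles on a general cubic surface is birational to the variety of complete pentahedra inscribed in it. We determine this correspondence biregularly, for every smooth cubic surface and including the boundary. The closure of the variety of inscribed pentahedra in a natural $\PP^{35}$ is obtained from the Gieseker moduli space by blowing up its $36$ singular points and contracting $270$ disjoint rational curves. We deduce that the inscribed pentahedra always form a smooth rational fivefold, and that a pfaffian representation has a unique five-secant scheme on $G(2,6)$ exactly when it is stable.
\end{abstract}

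\section{Introduction}

The equation of a smooth cubic surface can be written as a pfaffian in a five-dimensional family of ways. The purpose of this article is to describe this family, with all its degenerations, by configurations of five planes.

We work over $\C$. Let $A$ be a vector space of dimension $4$, let $W=A^\vee$, and let $\PP^3=\PP(A)$ be the space of lines in $A$. Let $\UU\subset S^3W$ be the set of cubic forms $f$ defining a smooth surface $S$. Let $V$ be a space of dimension $6$ with a volume form, and $G=G(2,V)\subset\PP(\La^2V)$.

\begin{definition}
Let $X$ be the set of $M\in W\otimes\La^2V$ such that $f=\Pf(M)$ lies in $\UU$. The pfaffian bundle of $M$ is the rank $2$ bundle $F_M$ on $S$ defined by
$$0\longrightarrow V^\vee\otimes\OO_{\PP^3}(-1)\stackrel{M}{\longrightarrow}V\otimes\OO_{\PP^3}\longrightarrow F_M\longrightarrow0 .$$
We call $M$ stable if $F_M$ is stable, and split if $M\in W\otimes V_1\otimes V_2$ for a decomposition $V=V_1\oplus V_2$ with $\dim V_i=3$.
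\end{definition}

The following facts come from the work of Beauville \cite{Be}, Faenzi \cite{Fa} and Casanellas--Hartshorne \cite[2.9, 3.3, 3.5]{CH}.
\begin{itemize}
\item[-] The pfaffian bundles are the rank $2$ bundles $F$ with $\det F=\OO_S(2)$ and $H^*(F(-1))=0$. Their isomorphism classes are the $SL(V)$-orbits in $\Pf^{-1}(f)$.
\item[-] They are semistable, and their moduli space is irreducible.
\item[-] Those which are not stable are the extensions of $\OO_S(2H-T)$ by $\OO_S(T)$, where $H$ is a plane section and $T$ is one of the $72$ classes of twisted cubics. This happens when $M$ has a three-dimensional isotropic subspace in $V^\vee$. The direct sums correspond to split matrices.
\end{itemize}
Let $\Mb_S$ be the moduli space of Gieseker semistable sheaves on $S$ with rank $2$, $c_1=0$ and $c_2=2$. It contains the classes of the bundles $F_M(-1)$. The split matrices give $36$ points, one for each double-six, and we denote by $\Mh_S$ the blow-up of these points. Without the index $S$, these symbols denote the universal spaces over $\UU$.

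\begin{definition}
A complete pentahedron $\Pi$ is a set of five planes of $\PP^3$, no four of them concurrent. It is inscribed in $S$ if its ten vertices lie on $S$. Let $\HH_S$ be the variety of complete pentahedra inscribed in $S$, and $\HH\to\UU$ the universal family.
\end{definition}

Han proved the two following statements \cite[Proposition 4.1, Theorem 1.3 and Corollary 4.8]{H}, which we shall use. For general $M$, exactly one $\PP^4$ containing $M(\PP^3)$ meets $G$ in five independent points. The hyperplanes spanned by four of these points cut an inscribed pentahedron on $\PP^3$, and this defines a birational map $\Mb\dashrightarrow\HH$ over $\UU$. Hence $\Mb_S$ and $\HH_S$ are birational when $S$ is general. This leaves open what happens on a given surface, and where the map and its inverse are defined.

To answer these questions we compactify the space of pentahedra. Choose equations $w_0,\dots,w_4$ of the planes of $\Pi$ with $\sum w_i=0$. The products $w_iw_j$, $i<j$, form a basis of $S^2W$, and we define
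$$\mu_\Pi:S^2W\to W,\qquad \mu_\Pi(w_iw_j)=w_i+w_j .$$
View $A$ inside $\Hom(S^2W,W)$ by the derivations $\partial_a$. We shall see that $\Pi\mapsto[\mu_\Pi]$ embeds the space of complete pentahedra in $\PP^{35}=\PP(\Hom(S^2W,W)/A)$. Let $\BB$ be its closure, and let $\Hb_S\subset\BB$ and $\Hb\subset\UU\times\BB$ be the closures of $\HH_S$ and $\HH$.

Finally, let $\Theta_S$ be the set of unordered pairs of tritangent planes meeting along a line of $S$. It has $27\cdot\binom52=270$ elements.

\begin{theorem}\label{main}
Han's map extends to a morphism $\Phi:\Mh\to\Hb$. For every smooth cubic surface $S$:
\begin{itemize}
\item[a)] $\HH_S$ is not empty, and $\Phi$ maps the smooth fivefold $\Mh_S$ onto $\Hb_S$.
\item[b)] $\Phi$ contracts $270$ disjoint irreducible rational curves of $\Mh_S$, indexed by $\Theta_S$, to $270$ distinct points, and it is an isomorphism between their complements. These points form the singular locus of $\Hb_S$.
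\item[c)] The points of $\Mb_S$ which are not classes of bundles are the classes of the sheaves $I_p\oplus I_{p'}$, with $p,p'\in S$. The image of such a point is the class of
\begin{equation}\label{mupp}
\mu_{p,p'}(Q)=Q(p)\,df(p')+Q(p')\,df(p).
\end{equation}
\end{itemize}
\end{theorem}

So Han's correspondence is an isomorphism for no cubic surface, and it fails in the same way for all of them, with or without Eckardt points.

\medskip
Section \ref{secalg} interprets $\BB$ as a space of algebras of dimension $5$, and shows that every $M\in X$ has a five-secant scheme on $G$. The link between such algebras and five points of $\PP^3$ is that of Casnati--Ekedahl \cite{CE} and Bhargava \cite{Bh}. Section \ref{sec270} classifies the secant schemes which are not Gorenstein. This produces the $270$ curves, with explicit matrices.

Section \ref{secinv} constructs the inverse map on the Gorenstein locus, by a rank two form of the Gale transform (cf.\ Eisenbud--Popescu \cite{EP}), and proves the theorem for bundles. Section \ref{secbd} treats the boundary, and the last section gives applications.

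\medskip
For cubic threefolds, the analogous moduli space was described by Druel \cite{Dr} as a blow-up of the intermediate Jacobian. B\"ohning, von Bothmer and Buhr \cite{BBB} studied its boundary through matrices with vanishing pfaffian, an idea that we use in section \ref{secbd}. For surfaces, Tanturri \cite{T} and, recently, Alexeev and Schreieder \cite{AS} have studied a different question, the existence of a pfaffian representation over a given field.

\section{Quintic algebras and secant schemes}\label{secalg}

\subsection{Classical properties of the moduli space}

Put $\MM=X/\!/SL(V)$, and let $\MM_0\subset\MM$ be the locus of split matrices. It is \'etale of degree $36$ over $\UU$.

\begin{lemma}\label{moduli}
The affine variety $\MM$ is the open set of classes of bundles in $\Mb$. Its complement $\Delta$ is the irreducible divisor formed by the classes of the $I_p\oplus I_{p'}$. The map $\Mb\to\UU$ is smooth of relative dimension $5$ outside $\MM_0$. Along $\MM_0$ it is \'etale locally the product of $\UU$ with the cone over $\PP^2\times\PP^2$. In particular $\Mh\to\UU$ is smooth, with irreducible fibres $\Mh_S$.
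\end{lemma}
\proof A semistable sheaf $E$ with our invariants has $h^0=h^2=\chi=0$. If it is locally free, $E(1)$ is therefore pfaffian. Otherwise $\chi(E^\vee)>0$ and $h^2(E^\vee)=0$, so there is a nonzero map $E\to\OO_S$. By semistability its kernel and image are ideals $I_\zeta$ and $I_{\zeta'}$ of finite schemes, of lengths $(1,1)$ or $(2,0)$. In the second case, pushing out along $I_\zeta\subset\OO_S$ shows that $E$ is the kernel of a map $\OO_S^2\to\OO_\zeta$, bijective on sections. A section mapping to a generator of a simple submodule of $\OO_\zeta$ gives a subsheaf $I_p\subset E$. So in both cases $E$ is S-equivalent to some $I_p\oplus I_{p'}$.

Since $\Ext^2(E,E)=\Hom(E,E(-1))^\vee=0$, Luna's theorem gives the local model $\UU\times\Ext^1(E,E)/\!/\Aut(E)$ at a polystable $E$. For stable $E$ the second factor is $\C^5$. For $I_p\oplus I_{p'}$ it is $\C^4\times(\C\oplus\C)/\!/\C^*$ if $p\ne p'$, and the space of pairs of $2\times2$ matrices modulo conjugation if $p=p'$. Both are $\C^5$. For a split bundle it is $(\C^3\oplus\C^3)/\!/\C^*$, with opposite weights, which is the stated cone. Finally $\MM$ maps bijectively onto the locus of bundles, which is normal, hence isomorphically. \fin

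We record the last model in terms of matrices. The stabiliser of a split $M$ is $\C^*$, acting with weights $1,-1$ on $V_1,V_2$. The parts of nonzero weight of the normal space to the orbit are the three-dimensional spaces
$$U_1=(W\otimes\La^2V_1)/\Hom(V_2,V_1),\qquad U_2=(W\otimes\La^2V_2)/\Hom(V_1,V_2),$$
and the cone consists of the tensors $u_1\otimes u_2\in U_1\otimes U_2$.

\subsection{The variety $\BB$}

A \emph{framed algebra} is a commutative algebra $(B,*)$ of dimension $5$ with a linear surjection $\rho:B\to W$ of kernel $\C\cdot1$. A splitting $B=\C\oplus W$ gives a map $\mu(ww')=\rho(w*w')$, and changing the splitting adds some $\partial_a$ to $\mu$. For the splitting by the elements of trace zero, the scalar part of $w*w'$ is $\frac13{\rm tr}(\mu_w\mu_{w'})$, where $\mu_w=\mu(w\,\cdot)$. To see this, compute the trace of the multiplication by $w*w'$. So framed algebras form a closed cone in $\Hom(S^2W,W)/A$, on which rescaling $\rho$ acts by homotheties.

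If $B=\C^5$, the images $w_i$ of the five primitive idempotents define a complete pentahedron $\Pi$, and $\mu=-\mu_\Pi/5$. Every algebra of dimension $5$ is smoothable \cite{CEVV}. Hence $\BB$ is the projectivised cone of framed algebras, and the complete pentahedra form its open set $\BB^{\rm et}\simeq PGL_4/\mathfrak S_5$ of reduced algebras. We denote a point of $\BB$ simply by $B$. Let $\BG$ be the open set of Gorenstein algebras.

\begin{lemma}\label{pic}
The variety $\BG$ is smooth of dimension $15$. The complement of $\BB^{\rm et}$ has a single divisorial component, whose general algebra is $\C[x]/(x^2)\times\C^3$. The group $\Pic(\BG)$ has rank at most $1$.
\end{lemma}
\proof The algebras of $\BG$ have embedding dimension at most $3$, so they are unobstructed by the structure theorem of \cite{BE}. There are finitely many isomorphism classes of algebras of dimension $5$ \cite{Po}, and the class of $B$ has codimension $\dim\Aut(B)$. A local factor of length $2$ contributes $1$ to this number, and a longer one at least $2$. The last claim follows because $\Pic(PGL_4/\mathfrak S_5)$ is torsion. \fin

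\subsection{Secant schemes}

Write $M^{[2]}=\frac12M\wedge M\in S^2W\otimes\La^4V$. If $M\in X$, then $df(a)=M^{[2]}(a)\wedge M$ is nonzero for $a\neq0$, so $M$ embeds $\PP^3$ in the complement of $G$. Moreover the general $M(a)$ is nondegenerate, so
\begin{equation}\label{lef}
u\in\La^2V,\quad u\wedge M=0\quad\Longrightarrow\quad u=0 .
\end{equation}

\begin{definition}
A secant scheme of $M$ is a subscheme $Z\subset G$ of length $5$ which spans a $\PP^4$ containing $M(\PP^3)$. Let $Y\subset X\times\Hilb^5(G)$ be the variety of such pairs $(M,Z)$.
\end{definition}

Dividing by an equation of $M(\PP^3)$ identifies the linear forms on this $\PP^4$ with $B=\OO(Z)$, and restriction to $A$ is a framing. The inclusion $B^\vee\subset\La^2V$ is an element $\tM\in B\otimes\La^2V$ with
$$\rho(\tM)=M,\qquad \tM\wedge\tM=0\ \text{ in }B\otimes\La^4V .$$
Conversely, any such $\tM$ which is injective on $B^\vee$ gives a secant scheme. With a splitting we have $\tM=u+M$, where $u\in\La^2V$ is nonzero, and
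\begin{equation}\label{lin}
u\wedge M+\mu(M^{[2]})=0 .
\end{equation}
By (\ref{lef}), $\mu$ is nonzero for every splitting, and $(M,\mu)$ determines $u$. So we have an injective morphism $Y\to X\times\BB$.

\begin{lemma}\label{span}
Let $M\in X$. If $\PP^4$ contains $M(\PP^3)$, every subscheme $Z\subset\PP^4\cap G$ of length $5$ spans $\PP^4$. If $M$ is not split, $\PP^4\cap G$ has length at most $5$.
\end{lemma}
\proof Let $R$ be the quotient of $S^\bullet W$ by the entries of $M^{[2]}$. As in \cite[\S3.2]{H}, take the exterior square of the resolution of $F=F_M$:
$$S^2V^\vee\otimes\OO(-2)\to V^\vee\otimes V\otimes\OO(-1)\to\La^2V\otimes\OO .$$
Its cohomology sheaves are $0$, $\mathcal End_0(F)(-1)$ and $\OO_S(2)$. Hypercohomology gives $R_2\simeq H^2(\mathcal End_0(F)(-1))=H^0(\mathcal End_0F)^\vee$. If $M$ is not split, $F$ is stable or a nontrivial extension of two distinct line bundles of the same degree. So it is simple, and $R$ has Hilbert function $(1,4)$. If $M$ is split, $R$ is artinian and defined by the $2\times2$ minors of a $3\times3$ matrix. It is then Gorenstein with Hilbert function $(1,4,1)$ \cite{GN}, and its proper graded quotients vanish in degree $2$.

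The scheme $\PP^4\cap G$ lies in the affine space $\PP^4\setminus M(\PP^3)$. For the degree filtration, the graded ring of any of its subschemes is a quotient of $R$. Both claims follow. \fin

\begin{proposition}\label{graph}
The variety $Y$ is irreducible, and $Y\to X$ is projective and birational. The closure $\mathcal G\subset\MM\times\BB$ of the graph of Han's map is the image of $Y$, and each of its points comes from a pair $(M,Z)$ with $M$ stable or split.
\end{proposition}
\proof The variety $Y$ is open in a vector bundle over an open set of $\Hilb^5(G)$, which is irreducible \cite{CEVV}. It is closed in $X\times\Hilb^5(G)$ by lemma \ref{span}. It is birational to $X$ by the same lemma and Han's first statement. Its image in $X\times\BB$ is closed and $SL(V)$-invariant, and $X\times\BB\to\MM\times\BB$ is a good quotient. This gives the rest. \fin

\begin{lemma}\label{split}
Let $M$ be split and $\Sigma=\PP(V_1)\times\PP(V_2)\subset G$. There is a bijective morphism $x\mapsto Z_x$ from $\Sigma$ to the set of secant schemes of $M$. All of them lie in $\Sigma$, and the general one is reduced.
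\end{lemma}
\proof By (\ref{lin}) and (\ref{lef}), the components of $u$ in $\La^2V_1$ and $\La^2V_2$ vanish. So a secant $\PP^4$ lies in $\PP(V_1\otimes V_2)$. Any $\PP^4$ of this space containing $M(\PP^3)$ cuts $\Sigma$ in a local complete intersection of length $6$, which is reduced in general by Bertini's theorem. The subschemes of length $5$ of a Gorenstein scheme of length $6$ are the residual schemes of its points. So we let $Z_x$ be residual to $x$ in $\langle M(\PP^3),x\rangle\cap\Sigma$. These schemes form a flat family, and they are secant schemes by lemma \ref{span}. \fin

We write $B_x=\OO(Z_x)$. The morphism $x\mapsto B_x$ from $\Sigma$ to $\BB$ is injective.

\section{The $270$ curves}\label{sec270}

\subsection{The algebra of a pair of points}

Let $p,p'\in S$. Since $df(p)$ vanishes at $p$ and $df(p')$ at $p'$, formula (\ref{mupp}) defines an associative product on $W$. Let $B_{p,p'}=\C\oplus W$ be obtained by adding a unit. The map $\mu_{p,p'}$ has rank $1$ or $2$, whereas a nonzero $\partial_a$ has rank $4$. So we get a morphism from the symmetric square $S^{(2)}$ to $\BB$.

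\begin{lemma}\label{pairs}
The algebras $B_{p,p'}$ are not Gorenstein, and $S^{(2)}\to\BB$ is injective.
\end{lemma}
\proof The maximal ideal $W$ kills the forms vanishing at $p$ and $p'$, so the algebra is not Gorenstein there. A scheme of length $5$ has at most one such point. Hence the point of $\BB$ determines the splitting, and $\mu_{p,p'}\in S^2A\otimes W$ up to a scalar.

If this tensor has rank $2$, it determines the pencil $\langle p^2,p'^2\rangle$, hence $\{p,p'\}$. Otherwise it is $\tau\otimes df(p)$, and either $\tau$ has rank $1$ and gives $p=p'$, or $\tau$ has rank $2$ and gives the line $pp'$. In the last case, $p$ and $p'$ are the singular points on this line of the reduced plane cubic $S\cap\{df(p)=0\}$. \fin

\subsection{A normal form}

Let $\theta\in\Theta_S$, with planes $s=0$ and $t=0$. Each of them contains two lines of $S$ besides their common line, so we can fix linear forms $c,r_1,\dots,r_4$ with
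$$f=cst-t\,r_1r_2-s\,r_3r_4 .$$
Let $p_\theta$ be the point $t=r_3=r_4=0$ and $p'_\theta$ the point $s=r_1=r_2=0$. We scale them so that $df(p_\theta)=t$ and $df(p'_\theta)=s$. By lemma \ref{pairs}, the $270$ points $B_\theta=B_{p_\theta,p'_\theta}$ are distinct.

Let $e_1,e_2,v_1,\dots,v_4$ be a basis of $V$ of volume $1$, and $e=e_1\wedge e_2$. For vectors $a_i\in\langle e_1,e_2\rangle$ write $a_i\wedge a_j=[ij]\,e$. If $[12]=[34]=1$, the matrix
\begin{equation}\label{normal}
M=c\,e+\sum_{i=1}^4r_i\,a_i\wedge v_i+s\,v_1\wedge v_2+t\,v_3\wedge v_4
\end{equation}
has pfaffian $f$. Let $\Gamma_\theta\subset\MM$ be the set of classes of these matrices.

\begin{lemma}\label{line}
The set $\Gamma_\theta$ is closed and isomorphic to the affine line.
\end{lemma}
\proof The quotient of the parameter space $SL_2\times SL_2$ by $SL_2\times(\C^*)^2\subset SL(V)$ is the affine line with coordinate $\lambda=[13][24]$. It suffices to find an invariant of $M$ which has degree exactly $1$ in $\lambda$.

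Put $\phi=(r_1/s,r_2/s,r_3/t,r_4/t)$. At a point of $S$ where $st\ne0$, we have
$$M^{[2]}=st\,(v_1+\phi_2a_2)\wedge(v_2-\phi_1a_1)\wedge(v_3+\phi_4a_4)\wedge(v_4-\phi_3a_3).$$
Identify $\La^4V$ with $\La^2V^\vee$, and take the exterior product of the values of $M^{[2]}$ at three general points $x_0,x_1,x_2\in S$. Up to a nonzero constant, this invariant is the determinant of the four vectors $d_i\otimes a_i$, where
$$d_i=(\phi_i(x_1)-\phi_i(x_0),\ \phi_i(x_2)-\phi_i(x_0))\in\C^2 .$$
As a multilinear invariant of arbitrary vectors $a_i$, this determinant is a combination of $[12][34]$ and $[13][24]$. Setting $a_1=a_2$ and $a_3=a_4$ shows that the second coefficient is $\pm\det(d_1,d_2)\det(d_3,d_4)$. It is nonzero because $s,r_1,r_2$ are independent, as are $t,r_3,r_4$. \fin

\begin{proposition}\label{nongor}
Each matrix (\ref{normal}) has a secant scheme with algebra $B_\theta$. Conversely, if $(M,Z)\in Y$ and $Z$ is not Gorenstein, then for some $\theta$ the matrix $M$ is $SL(V)$-equivalent to a matrix (\ref{normal}), and $\OO(Z)=B_\theta$ in $\BB$.
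\end{proposition}
\proof For (\ref{normal}) we have
\begin{equation}\label{values}
M^{[2]}(p_\theta)=e\wedge v_1\wedge v_2,\qquad M^{[2]}(p'_\theta)=e\wedge v_3\wedge v_4 .
\end{equation}
So $\mu_{p_\theta,p'_\theta}(M^{[2]})=e\wedge M$, and $\tM=-e+M$ has square zero over $B_\theta$. It is injective on $B_\theta^\vee$ because $e\notin M(A)$.

Conversely, split $B=\OO(Z)$ by the maximal ideal of its non Gorenstein point. Then $\mu$ is the multiplication of this ideal $W$, and $\tM=e+M$ with $e=e_1\wedge e_2$ decomposable. For a complement $V'$ of $\langle e_1,e_2\rangle$, write
$$M=c\,e+e_1\wedge n_1+e_2\wedge n_2+M',\qquad n_i\in W\otimes V',\quad M'\in W\otimes\La^2V'.$$
Then $f=c\,M'^{[2]}-n_1\wedge n_2\wedge M'$, and (\ref{lin}) gives
\begin{equation}\label{blocks}
(1+c)*M'=\mu(n_1\wedge n_2),\qquad \mu(n_i\wedge M')=0 .
\end{equation}
We choose $V'$ transverse to the planes in the support of $Z$, so that $1+c$ is a unit of $B$.

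The ideal $P=W*W$ has dimension at most $2$, since a curvilinear algebra is Gorenstein. It contains the entries of $M'$ by (\ref{blocks}). These entries generate an ideal of $S^\bullet W$ containing the irreducible form $f$. So they span $P$, and $P$ is the space of equations of a line $L\subset S$. The image of $M'$ is then a line $\Lambda\subset\PP(\La^2V')$.

The socle contains a plane $J\subset W$, and $\mu$ factors through a surjection $S^2(W/J)\to P$. Hence $\ker\mu$ is the space of quadrics containing a scheme $\zeta\subset\PP^3$ of length $2$. By (\ref{blocks}), $n_1\wedge n_2$ embeds $\zeta$ in $\Lambda\cap G(2,V')$.

Let $p\in\zeta$ and $\beta=n_1(p)\wedge n_2(p)$. Write $M'=s\beta+t\beta'$. The second equation of (\ref{blocks}) gives $n_i(p)\wedge M'(p)=0$, so $t(p)=0$. The strict transform of $S$ in the blow-up of $\PP^3$ along $L$ is isomorphic to $S$. In the chart $t=\tau s$ its equation is
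$$cs\,(\tau\,\beta\wedge\beta'+\tfrac12\tau^2\beta'\wedge\beta')-n_1\wedge n_2\wedge\beta-\tau\,n_1\wedge n_2\wedge\beta'=0 .$$
The middle term vanishes to order $2$ at $p$. If $\beta\wedge\beta'$ were zero, all the terms would vanish to order $2$ at $(p,0)$. So $\beta\wedge\beta'\ne0$, and $\Lambda$ is transverse to $G(2,V')$.

Therefore $\zeta$ consists of two distinct points $p,p'$. We take $\beta'=n_1(p')\wedge n_2(p')$, so that $s(p')=0$. The planes of $\beta$ and $\beta'$ decompose $V'$. Accordingly $(n_1,n_2)$ consists of two $2\times2$ blocks $N_1,N_2$, with $N_1(p')=0$ and $N_2(p)=0$. Up to a constant,
$$f=cst-t\det N_1-s\det N_2 .$$
Plane sections of $S$ are reduced. So, on the plane $s=0$, the matrix $N_1$ is a pencil with two distinct singular members, and it can be diagonalised. The same holds for $N_2$ on $t=0$. In particular these two planes form an element $\theta\in\Theta_S$, with $p=p_\theta$ and $p'=p'_\theta$.

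Adding vectors of $\langle e_1,e_2\rangle$ to the basis of $V'$ changes $N_1$ and $N_2$ by arbitrary constant matrices times $s$ and $t$ respectively, and otherwise changes only $c$. After rescaling the basis, $M$ therefore has the shape (\ref{normal}), with the forms $s,t,r_i$ fixed for $\theta$. The equality $\Pf(M)=f$ forces $[12]=[34]=1$ and the value of $c$. Finally $\mu(Q)=Q(p_\theta)\ell+Q(p'_\theta)\ell'$ for some $\ell,\ell'\in W$. By (\ref{lin}) and (\ref{values}), $(\ell,\ell')$ is proportional to $(s,t)$. \fin

\section{From pentahedra to bundles}\label{secinv}

Let $\PG$ be the part of $\Hb$ lying over $\BG$, and $\Mt=\Mh\setminus\Delta$.

\subsection{An explicit formula}

Let $B$ be a Gorenstein framed algebra, and $\lambda$ a generator of the $B$-module $B^\vee$. The ten-dimensional space $Q_B=\ker(S^2B\to B)$ consists of the quadratic forms on $B^\vee$ vanishing on $\Spec B\subset\PP(B^\vee)$. For $q\in Q_B$ and $b\in B$ invertible, with norm $\Nm(b)$, put
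$$\tilde f_q(b\lambda)=\Nm(b)\,q(b^{-1}\lambda).$$
Suppose that $B=\C^5$, with primitive idempotents $\varepsilon_i$, and that $\lambda$ is the trace. Then
\begin{equation}\label{cremona}
q=\sum_{i<j}q_{ij}\,\varepsilon_i\varepsilon_j,\qquad \tilde f_q=\sum_{i<j}q_{ij}\prod_{k\ne i,j}\varepsilon_k .
\end{equation}
Another choice of $\lambda$ only rescales the ten coefficients.

\begin{lemma}\label{bundle}
The function $\tilde f_q$ is a cubic form whose partial derivatives lie in $Q_B$, and the map $q\mapsto f_q=\rho(\tilde f_q)$ is injective. The images of these maps form a rank $10$ subbundle of $S^3W\otimes\OO_{\BG}$, and $\PG$ is the set of smooth cubics in its total space. In particular $\PG$ is smooth and $\Pic(\PG)$ has rank at most $1$.
\end{lemma}
\proof The pairs $(B,\lambda)$ form an irreducible variety. The polynomial $\Nm(b)^2q(b^{-1}\lambda)$ is divisible by $\Nm(b)$ when $B$ is reduced. Since $\Nm$ is never the zero polynomial, it is always divisible, and the quotient depends regularly on the parameters. The claim on derivatives also extends from (\ref{cremona}) by continuity.

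Let $z$ be the unit of $B$, seen as a linear form on $B^\vee$. If $f_q=0$, then $\tilde f_q=zg$. For $a\in A$ we get $z\,\partial_ag\in Q_B$, that is $\partial_ag=0$. So $\tilde f_q$ is a multiple of $z^3$, and it is zero because $z^2\notin Q_B$.

If $B$ is reduced, each $w_iw_j$ is nonzero at exactly one vertex of the pentahedron. So the vertices impose independent conditions on cubics, and the $f_q$ are all the cubics through them. By continuity the subbundle does not depend on $\lambda$ or on the scale of $\rho$, and its total space is the closure of $\HH$ in $S^3W\times\BG$. \fin

Equip $B^2$ with the $B$-valued form $\det$ and the symplectic form $\Omega=\lambda\circ\det$. For a subspace $K\subset B^2$ of dimension $4$, let $q_K\in S^2B$ be the pfaffian of $\det|_K\in B\otimes\La^2K^\vee$. It lies in $Q_B$ by the Pl\"ucker relation. Identify $K^\perp$ with $V^\vee$, and put $\tM_K=\det|_{K^\perp}\in B\otimes\La^2V$. Again $\tM_K\wedge\tM_K=0$ in $B\otimes\La^4V$.

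\begin{lemma}\label{gale}
The cubic form $\Pf(\tM_K)\in S^3B$ equals $\tilde f_{q_K}$ up to a nonzero constant. Every Gorenstein secant scheme is given by some $\tM_K$.
\end{lemma}
\proof The form $\Omega_b=(b\lambda)\circ\det$ has pfaffian $\Nm(b)\Pf(\Omega)$. Its inverse, transported by $\Omega$, is $\pm\Omega_{b^{-1}}$. Jacobi's identity for complementary pfaffians gives, in suitable bases,
$$\Pf(\Omega_b|_{K^\perp})=\pm\Pf(\Omega_b)\,\Pf(\Omega_{b^{-1}}|_K).$$
For a secant scheme, $B$ is artinian, so $\tM=\tilde v_1\wedge\tilde v_2$ with $\tilde v_i\in B\otimes V$. The map $(\tilde v_1,\tilde v_2):V^\vee\to B^2$ is injective since $\Pf(M)\ne0$, and we take for $K$ the orthogonal of its image. \fin

\begin{proposition}\label{psi}
The inverse of Han's map extends to a morphism $\Psi:\PG\to\MM$. Its graph is the part of $\mathcal G$ lying over $\BG$.
\end{proposition}
\proof We first show that $(f_q,B)\in\PG$ comes from $Y$ if $B$ is not local and $q$ has rank at least $4$. There is an injective map $B^\vee\to\La^2(\C^4)^\vee$ which pulls the Pl\"ucker form back to $q$. It sends $\Spec B$ into the Grassmannian, so it is induced by a map $\C^4\to B^2$. This map is injective because $\La^2\C^4\to B$ is surjective. Hence $q=q_K$ for some $K$, and we may assume $\Pf(\tM_K)=\tilde f_q$. If $\tM_K$ had a kernel, $\tilde f_q$ would define a cone over the smooth surface $S$, with a single singular point. But $\tilde f_q$ is singular along $\Spec B$. So $\tM_K$ gives a secant scheme.

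These two conditions hold outside a subset of codimension $2$ of $\PG$. Indeed, for reduced $B$, the five principal $4\times4$ minors of $(q_{ij})$ are nonzero polynomials, and they have no common factor because each variable is absent from one of them. For $B=\C[x]/(x^2)\times\C^3$, with $\varepsilon_1,\varepsilon_2,\varepsilon_3$ the idempotents of $\C^3$, the form $x\varepsilon_1+\varepsilon_2\varepsilon_3\in Q_B$ has rank $4$. By lemma \ref{pic} there is no other algebra to consider.

By Han's second statement, a regular function on $\MM$ is a rational function on $\PG$. Its pull-back to $Y$ is regular, so by the above it has no polar divisor. Since $\PG$ is smooth and $\MM$ is affine, $\Psi$ is a morphism. Its graph is closed and irreducible, which gives the last claim. \fin

\subsection{The $36$ exceptional divisors}

Let $D=\Psi^{-1}(\MM_0)$, with its reduced structure. By proposition \ref{graph} and lemma \ref{split}, the fibre of $\Psi$ over a split $M$ consists of the $B_x$ with $x$ in the set $\Sigma^\circ\subset\Sigma$ where $Z_x$ is Gorenstein. By proposition \ref{nongor}, $\Sigma\setminus\Sigma^\circ$ is finite. Letting $M$ vary in $W\otimes V_1\otimes V_2$, we see that $D$ is irreducible of dimension $20+4$. It is thus a prime divisor of $\PG$.

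\begin{lemma}\label{onlyD}
The divisor $D$ is the only one contracted by $\Psi$, and its class spans $\Pic(\PG)\otimes\mathbb Q$.
\end{lemma}
\proof By propositions \ref{graph} and \ref{nongor}, the image of $\Psi$ contains the complement of the curves $\Gamma_\theta$, whose union has codimension $4$. Consider a rational function whose divisor on $\PG$ is supported on contracted divisors. It then has no zero or pole along a divisor of the normal variety $\MM$. So it is a unit on $\MM$, and therefore on $\PG$. Hence the contracted prime divisors are linearly independent in $\Pic(\PG)$, and we conclude by lemma \ref{bundle}. \fin

\begin{proposition}\label{open}
The morphism $\Psi$ lifts to an open immersion $\widetilde\Psi:\PG\to\Mt$. For $M$ split, $x\mapsto\widetilde\Psi(f,B_x)$ extends to a surjective morphism $\sigma$ from $\Sigma$ to the exceptional divisor $\PP(U_1)\times\PP(U_2)$.
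\end{proposition}
\proof We first check that the ideal of $\MM_0$ generates $\OO_\PG(-D)$. A point of $D$ comes from a split $M$ and from $\tM=\tilde v_1\wedge\tilde v_2$, with $\tilde v_i\in B\otimes V_i$. The space $\tilde v_1\wedge(B\otimes V_1)$ has dimension $10$, and $\rho$ maps it injectively to $W\otimes\La^2V_1$. Indeed an element $1\otimes\alpha$ of the kernel satisfies $\alpha\wedge M=0$. Since $\dim\Hom(V_2,V_1)=9$, there is $\dot v_1\in B\otimes V_1$ such that $\rho(\tilde v_1\wedge\dot v_1)$ has a nonzero class $u_1\in U_1$. Similarly we choose $\dot v_2\in B\otimes V_2$ such that $\rho(\dot v_2\wedge\tilde v_2)$ has a nonzero class $u_2\in U_2$. For small $s_1,s_2$, the elements
$$(\tilde v_1+s_2\dot v_2)\wedge(\tilde v_2+s_1\dot v_1)$$
define points of $Y$ with algebra $B$. The stabiliser $\C^*$ acts on $s_1,s_2$ with opposite weights, so their image in $\PG$ depends only on $h=s_1s_2$. Along this arc of $\PG$, the coordinate of $\Psi$ in the cone is $h\,u_1\otimes u_2+O(h^2)$. This vector is divisible by a local equation of $D$, which vanishes at $h=0$. So the quotient does not vanish at $h=0$. This proves our claim, and the lift $\widetilde\Psi$ exists.

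A morphism $\Sigma^\circ\to\PP^2$ extends to $\Sigma$, because three divisors on a smooth fourfold cannot meet in a nonempty finite set. This defines $\sigma$, and $\sigma^*\OO(1,1)$ is the pull-back of $\OO(-D)$ on $\Sigma^\circ$. By lemma \ref{onlyD}, a rational multiple of this class is the pull-back of $\OO_\BB(1)$, which is ample since $x\mapsto B_x$ is injective. So $\sigma$ contracts no curve, and it is surjective.

Thus $\widetilde\Psi$ does not contract $D$, and by lemma \ref{onlyD} it contracts no divisor. A birational morphism between smooth varieties which contracts no divisor has a nowhere vanishing Jacobian. It is therefore an open immersion. \fin

\begin{corollary}\label{affine}
Han's map extends to a morphism $\Phi$ on $\Mt$. Its fibre over $(f,B_\theta)$ is the strict transform of $\Gamma_\theta$, and it maps the complement of these curves isomorphically onto $\PG$.
\end{corollary}
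\proof Consider the closure of the graph in $\Mt\times\BB$. Over $\BG$ it is the graph of $\widetilde\Psi$. By propositions \ref{graph} and \ref{nongor}, its other points have algebra some $B_\theta$. So it is finite and birational over the smooth variety $\Mt$. Hence $\Phi$ is a morphism, and $\Phi^{-1}(\PG)=\widetilde\Psi(\PG)$.

By the same propositions, the fibre over $(f,B_\theta)$ lies above $\Gamma_\theta$ and contains its stable points. So it contains the strict transform. It contains nothing else, because $\Phi$ is injective on each $\PP(U_1)\times\PP(U_2)$: indeed $\sigma$ is surjective and $\Phi\circ\sigma$ is the injective map $x\mapsto B_x$. \fin

\section{The boundary}\label{secbd}

\subsection{Degenerate matrices}

Let $\mathcal N$ be the irreducible variety of the following data: bases $(k_i)$ and $(k'_j)$ of the linear forms vanishing at two distinct points $p$ and $p'$, and a $3\times3$ matrix $(N_{ij})$ of linear forms such that $f=\sum N_{ij}k_ik'_j$ is smooth. Every smooth cubic through $p$ and $p'$ has this form. In a basis $v_1,v_2,v_3,v'_1,v'_2,v'_3$ of $V=V_1\oplus V_2$, put
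$$K=k_1\,v_2\wedge v_3+k_2\,v_3\wedge v_1+k_3\,v_1\wedge v_2,\qquad N=\sum N_{ij}\,v_i\wedge v'_j,$$
and define $K'$ like $K$, from $(k'_j)$ and $(v'_j)$. The matrix $M_\epsilon=K+K'+\epsilon N$ has pfaffian $\epsilon f_\epsilon$, where $f_\epsilon=f+\epsilon^2\Pf(N)$.

\begin{lemma}\label{limit}
The map given for $\epsilon\ne0$ by $(f_\epsilon,F_{M_\epsilon}(-1))$ extends to a morphism $\pi$ from a neighbourhood of $\{\epsilon=0\}$ in $\mathcal N\times\C$ to $\Mb$. Its value at $\epsilon=0$ is $I_p\oplus I_{p'}$.
\end{lemma}
\proof By Zariski's main theorem it is enough to compute the limit along arcs. The flat limit of the quotients $F_{M_\epsilon}$ of $V\otimes\OO$ is a quotient of ${\rm coker}(K+K')|_S$. Since $K$ and $K'$ are Koszul matrices, this sheaf is an extension of $I_p(1)\oplus I_{p'}(1)$ by a sheaf of length $2$. Comparing Hilbert polynomials shows that the limit is $I_p(1)\oplus I_{p'}(1)$. \fin

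\begin{proposition}\label{boundary}
The map $\Phi$ is regular along $\Delta$, and $\Phi(I_p\oplus I_{p'})=B_{p,p'}$.
\end{proposition}
\proof Write (\ref{lin}) for $M_\epsilon$, with $u=\xi+\xi'+\epsilon R$, where $\xi\in\La^2V_1$, $\xi'\in\La^2V_2$ and $R=\sum R_{ij}v_i\wedge v'_j$. For $\epsilon\ne0$ it is equivalent to
\begin{align}
\xi\wedge K'+K\wedge\xi'+\mu(K\wedge K')+\epsilon^2\bigl(R\wedge N+\mu(N^{[2]})\bigr)&=0,\label{e1}\\
R\wedge K+\xi\wedge N+\mu(K\wedge N)&=0,\label{e2}\\
R\wedge K'+\xi'\wedge N+\mu(K'\wedge N)&=0.\label{e3}
\end{align}
This linear system in $(\xi,\xi',R,\mu)$ has the trivial solutions $(K(a),K'(a),N(a),-\partial_a)$, for $a\in A$.

Let us solve it at $\epsilon=0$. View $\xi$ and $\xi'$ as linear forms on $\langle k_i\rangle$ and $\langle k'_j\rangle$. Then (\ref{e1}) reads $\mu(ww')=-\xi(w)w'-\xi'(w')w$. By symmetry, $\xi$ and $\xi'$ agree on the plane $\langle k_i\rangle\cap\langle k'_j\rangle$. After subtracting a trivial solution we have $\xi=\xi'=0$, and so $\mu(Q)=Q(p)\ell+Q(p')\ell'$ for some $\ell,\ell'\in W$. Equation (\ref{e2}) becomes
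$$\sum_iR_{ij}k_i+\Bigl(\sum_ik_iN_{ij}\Bigr)(p')\;\ell'=0\qquad(j=1,2,3),$$
and (\ref{e3}) is similar. Together they say that
\begin{equation}\label{R}
-\sum R_{ij}\,k_i\otimes k'_j=\ell'\otimes df(p')=df(p)\otimes\ell .
\end{equation}
So the solutions modulo the trivial ones form a line, on which $\mu$ is proportional to $\mu_{p,p'}$. For $\epsilon\neq0$, a secant scheme gives a nontrivial solution. Hence the solutions modulo the trivial ones form a line bundle near $\epsilon=0$. It follows that $\Phi\circ\pi$ extends to a morphism, with value $B_{p,p'}$ at $\epsilon=0$.

Near a point of $\Delta$ the variety $\Mb$ is smooth, so $\Phi$ is given by a vector $\varphi$ of regular functions without common factor. By corollary \ref{affine}, its zero set is a proper subset of $\Delta$. If $p\ne p'$, then locally $\varphi\circ\pi$ is the product of a function $h$ and a nowhere vanishing vector. The zeros of $h$ form a proper subset of the irreducible divisor $\{\epsilon=0\}$, so there are none. Thus $\Phi$ is regular there, with the stated value.

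Now pull $\varphi$ back to the smooth variety $\mathcal T$ of triples $(f,p,p')$ with $p,p'\in S$. We get $h\cdot\mu_{p,p'}$ for a regular function $h$, which can vanish only on the diagonal. The diagonal has codimension $2$, so $h$ does not vanish. \fin

\subsection{The differential along the boundary}

\begin{proposition}\label{immersion}
The differential of $\Phi:\Mh_S\to\PP^{35}$ is injective at $I_p\oplus I_{p'}$, unless $\{p,p'\}=\{p_\theta,p'_\theta\}$ for some $\theta\in\Theta_S$.
\end{proposition}
\proof {\it The case $p=p'$.} Choose $a\in A$ such that $h=\partial_af$ is nonzero at $p$. For the quadrics $Q$ with $\partial_aQ=0$, the maps $\mu\mapsto\mu(Q)(a)$ are linear forms on $\PP^{35}$. Up to a common unit, their values at $B_{p_1,p_2}$ are $(Q/h)(p_1)+(Q/h)(p_2)$. The projection of $S$ from $a$ is \'etale at $p$, so the six functions $Q/h$ span $\OO_{S,p}/\mathfrak m_p^3$. The power sums of degrees $1$ and $2$ form a basis of the cotangent space of $S^{(2)}$ at $2p$, in which the higher ones vanish. Hence the composite $S^{(2)}\to\Mh_S\to\PP^{35}$ has a differential of rank $5$, and so has $\Phi$.

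\smallskip
From now on $p\ne p'$. Take coordinates $(x,y,s,t)$ with $p=(0,0,1,0)$ and $p'=(0,0,0,1)$, and write
$$f=s^2(g+bt)+t^2(g'+b's)+st\,m+s\alpha+t\beta+\gamma .$$
Here $b,b'$ are constants, and $g,g',m,\alpha,\beta,\gamma$ are forms in $x,y$ of degrees $1,1,1,2,2,3$. Put $\mu=\mu_{p,p'}$, $\ell=df(p')=g'+b's$ and $\ell'=df(p)=g+bt$. If $b=b'=0$, then $df=s^2g+t^2g'+st\,m$ along the line $pp'$, so $g,g',m$ are not all proportional.

\smallskip
{\it Directions along the boundary.} Let $(\dot p,\dot p')$ be tangent to $S\times S$, with $s(\dot p)=t(\dot p')=0$. If its image is zero, there are $c\in\C$ and $a\in A$ such that, for all $Q$,
$$dQ_p(\dot p)\,\ell+dQ_{p'}(\dot p')\,\ell'+Q(p)\dot\ell+Q(p')\dot\ell'=c\,\mu(Q)+\partial_aQ .$$
Taking $Q=w^2$, $sw$, $tw$ for $w\in\langle x,y\rangle$ gives $a=0$, $\dot p=\nu p'$ and $\dot p'=\nu'p$. Then $Q=st$ gives $\nu\ell+\nu'\ell'=0$, and $Q=s^2$ gives $\dot\ell=c\ell$. If $(\nu,\nu')\ne0$, both numbers are nonzero and $\ell,\ell'$ are proportional. This forces $b=b'=0$ and $\dot\ell=\nu'm$. Then $g,g',m$ are proportional, which is excluded. So $\mathcal T\to\UU\times\PP^{35}$ is an immersion at $(f,p,p')$.

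\smallskip
{\it The normal direction.} Suppose that $d\Phi$ is not injective. Then the tangent spaces of $\Mh$ and $\mathcal T$, of dimensions $25$ and $24$, have the same image in that of $\UU\times\PP^{35}$. For $Q$ vanishing at $p$ and $p'$, a vector $\dot\mu$ of this image has the form $\dot\mu(Q)=dQ_p(\dot p)\ell+dQ_{p'}(\dot p')\ell'+\partial_aQ$. In particular
$$\dot\mu(x^2)\in\langle x\rangle,\qquad\dot\mu(xs)\in\langle x,s,\ell\rangle .$$
We apply this to an arc $\pi(M_\epsilon)$, which is a function of $\epsilon^2$, with $k=(x,y,t)$ and $k'=(x,y,s)$. Let $N^\#$ be the matrix of cofactors of $N$, and $R\times N$ the bilinear term of $(R+N)^\#$, with $R$ given by (\ref{R}). The coefficient of $\epsilon^2$ in (\ref{e1}) is the opposite of the matrix $\Xi=R\times N+\mu(N^\#)$. Differentiating (\ref{e1}) with respect to $\epsilon^2$ gives $\Xi_{ij}=\dot\xi_ik'_j+\dot\xi'_jk_i+\dot\mu(k_ik'_j)$. Hence
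\begin{equation}\label{tests}
\Xi_{11}\in\langle x\rangle,\qquad\Xi_{13}\in\langle x,s,\ell\rangle .
\end{equation}
Denote by an index $0$ the value at the point $(0,1,0,0)$. We can choose $N$ with $N_{21}=0$, with $N_{31}$ a multiple of $t$, and with
$$N_{22}=\alpha_0s+\beta_0t+\gamma_0y,\quad N_{23}=g_0s,\quad N_{32}=g'_0t,\quad N_{33}=bs+b't+m_0y .$$
We have $R_{22}=-g_0g'_0$ and $R_{33}=-bb'$, while $N^\#_{11}$ takes the values $b\alpha_0$ at $p$ and $b'\beta_0$ at $p'$. So
$$(\Xi_{11})_0=(-gg'm-bb'\gamma+bg'\alpha+b'g\beta)_0 .$$
The basis $x,y$ of the forms vanishing at $p$ and $p'$ is arbitrary, so (\ref{tests}) gives
\begin{equation}\label{T1}
gg'm+bb'\gamma=bg'\alpha+b'g\beta .
\end{equation}
If $b'=0$, take $x=g'=\ell$. Then $N_{31}=t$, $N_{32}=0$, $R_{31}=-b$ and $R_{22}=0$. So $\Xi_{13}=bN_{22}-\beta_0\ell'$, and (\ref{tests}) gives:
\begin{equation}\label{T2}
\text{if }b'=0,\text{ then }g'\text{ divides }b\gamma-g\beta .
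\end{equation}
The statement with $p$ and $p'$ exchanged also holds. Up to this exchange there are three cases.
\begin{itemize}
\item[-] If $bb'\ne0$, add forms in $x,y$ to $s$ and $t$ to get $g=g'=0$. Then $\gamma=0$ by (\ref{T1}).
\item[-] If $b\ne0$ and $b'=0$, we can assume $g=0$. Then $\alpha=0$ by (\ref{T1}), and $g'$ divides $\gamma$ by (\ref{T2}).
\item[-] If $b=b'=0$, then $m=0$ by (\ref{T1}), so $g$ and $g'$ are independent. By (\ref{T2}), $g'$ divides $\beta$ and $g$ divides $\alpha$.
\end{itemize}
In each case the expression of $f$ shows that the planes $\ell'=0$ and $\ell=0$ are distinct and meet along a line of $S$, and that their residual conics are singular at $p$ and $p'$ respectively. So they form an element $\theta$ with $\{p,p'\}=\{p_\theta,p'_\theta\}$. \fin

\subsection{Proof of theorem \ref{main}}

By corollary \ref{affine} and proposition \ref{boundary}, $\Phi$ is a morphism. It is proper and dominant, hence surjective. Statement c) follows from lemma \ref{moduli} and proposition \ref{boundary}. The fibre of $\Hb$ over $f$ is the irreducible set $\Phi(\Mh_S)$. It contains $\HH_S$ as an open subset, which is nonempty by lemma \ref{split}. This proves a).

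By lemma \ref{pairs}, $\Phi$ is injective on $\Delta$, and $\Phi(\Delta)$ does not meet $\PG$. With corollary \ref{affine}, this shows that every fibre of $\Mh_S\to\Hb_S$ is a point, except over the $270$ points $B_\theta$. The fibre over $B_\theta$ is the union of the strict transform of $\Gamma_\theta$ and the point $I_{p_\theta}\oplus I_{p'_\theta}$. It is complete, so by lemma \ref{line} it is an irreducible rational curve.

Over the complement of the $B_\theta$, the map $\Phi$ is proper and injective. It is unramified by corollary \ref{affine} and proposition \ref{immersion}, so it is an isomorphism. Finally $\Hb_S$ is singular at each $B_\theta$, because the exceptional locus of a birational morphism to a smooth variety is divisorial. \fin

\section{Applications}

\subsection{Inscribed pentahedra}

\begin{corollary}
For every smooth cubic surface $S$, the ten vertex conditions define a smooth irreducible rational fivefold $\HH_S$. For $\Pi\in\HH_S$, with $\sum w_i=0$, write
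$$f=\sum_{i<j}q_{ij}\prod_{k\ne i,j}w_k,\qquad q_{ji}=q_{ij},\quad q_{ii}=0 .$$
Then $\Psi$ embeds the locus $\det(q_{ij})\ne0$ as an open subset of the moduli space of stable pfaffian bundles. The locus $\det(q_{ij})=0$ is the union of $36$ disjoint smooth divisors, which $\Psi$ contracts to the $36$ singular points of $\Mb_S$.
\end{corollary}
\proof The scheme defined by the vertex conditions is open in the fibre of $\PG\to\UU$, hence in $\Mh_S$. Its rationality follows by a standard argument. The stable bundles on $\PP^2$ with $c_1=0$ and $c_2=2$ form an open set of $\PP^5$ \cite{Ba} and have no cohomology. Pulling them back by a blow-down $S\to\PP^2$ and twisting by $\OO_S(1)$ gives pairwise non isomorphic pfaffian bundles. The general one is stable, because non stable pfaffian bundles depend on two parameters. So $\Mb_S$ is birational to $\PP^5$.

It remains to see that $D\cap\HH_S$ is the locus where $q$ is degenerate. Take a point of $Y$ above $(f,\Pi)$, with $M$ stable or split. By lemma \ref{gale} it is given by $K\subset B^2$, with $q$ proportional to $q_K$. If $M$ is split, we can choose $K^\perp$ compatible with the decomposition $B^2=B\oplus B$. Then $K$ is a sum of two planes on which $\det$ vanishes. So $q$ is a $2\times2$ determinant, and it is degenerate.

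Conversely, suppose that $q$ is degenerate. Then the kernel of $\La^2K\to B$ has dimension at least $2$, or it is a line isotropic for the Pl\"ucker form. So $\det$ vanishes on a plane $K_0\subset K$. Since $B=\C^5$, this plane lies in a free summand $L\subset B^2$ of rank one. The space $K^\perp\cap L=(K+L)^\perp$ has dimension at least $3$ and is isotropic for $M$. Hence $M$ is not stable. \fin

\subsection{Five-secant spaces of $G(2,6)$}

We can finally remove the word ``general'' from Han's uniqueness statement.

\begin{corollary}
Every $M\in X$ has a secant scheme, and it is unique if and only if $M$ is stable. In that case it is Gorenstein if and only if the class of $M$ lies on none of the curves $\Gamma_\theta$. If $M$ is not stable, its secant schemes are parametrised by $\PP^2\times\PP^2$ when $M$ is split, and by $\PP^2$ otherwise.
\end{corollary}
\proof A secant scheme of $M$ is determined by its point in $\BB$. By proposition \ref{graph}, these points are the limits of the $\Phi([M'])$ as the stable matrix $M'$ tends to $M$. The stable case thus follows from corollary \ref{affine}, and the split case is lemma \ref{split}. In the remaining case, up to exchanging $V_1$ and $V_2$, the orbit of $M$ meets the Luna slice of a split matrix at a point $(u_1,0)$ with $u_1\ne0$. The limits of the $[M']$ in $\Mt$ then form the plane $\{[u_1]\}\times\PP(U_2)$, on which $\Phi$ is injective. \fin

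\end{document}
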